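\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathcal{K}}
\newcommand\B{\mathcal{B}}
\newcommand\M{\mathcal{M}}
\newcommand\SL{\mathrm{SL}_2(\R)}
\renewcommand\Im{\operatorname{Im}}

\title{Mean square displacement of wind-tree billiards and lattice covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the periodic wind-tree billiard, a trajectory in a typical direction has
average distance about $T^{2/3}$ from its origin on the time interval $[0,T]$.
Transport coefficients, however, are defined by averaging over all initial
conditions. We show that this changes the exponent: on every table the mean
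square displacement grows at least like $T^{4/3+\kappa}$, for an absolute
constant $\kappa>0$.

We then consider any $\Z^d$-cover of a compact translation surface such that
one periodic trajectory of the base has an unbounded lift. We prove that its
mean square displacement grows at least like $T^{1+\kappa}$, where $\kappa>0$
depends only on the stratum, however small the Lyapunov exponent of the cover
may be. Hence a periodic polygonal billiard with rational angles and such a
trajectory, for instance one with infinite horizon, never diffuses normally.
\end{abstract}

\section{Introduction}

Given $(a,b)\in(0,1)^2$, remove from the plane an open $a\times b$ rectangle,
with sides parallel to the axes, centered at each point of $\Z^2$. The periodic
wind-tree model is the unit speed billiard in the remaining table. It goes back
to P.~and T.~Ehrenfest \cite{EE} and to Hardy and Weber \cite{HW}. Let
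$\gamma_t(p,\theta)$ be the position at time $t$ of the particle leaving $p$ in
the direction $\theta$. The first limit below, called the \emph{diffusion rate},
was computed in \cite{DHL}, and the second in \cite{Ba}.

\begin{theo}[Delecroix--Hubert--Leli\`evre, Barazer]
For all $(a,b)$, almost all $\theta$ and all $p$ with infinite future orbit,
\[
\limsup_{t\to\infty}\frac{\log d(p,\gamma_t(p,\theta))}{\log t}
=\lim_{T\to\infty}\frac{\log\frac1T\int_0^Td(p,\gamma_t(p,\theta))\,dt}{\log T}
=\frac23 .
\]
\end{theo}

Other obstacles were studied by Delecroix and Zorich \cite{DZ}, who found tables
with arbitrarily small diffusion rate, and by Fougeron \cite{Fo}. Crovisier,
Hubert, Lanneau and Pardo \cite{CHLP} proved that, for rational $(a,b)$, every
number in $[0,1)$ is the diffusion rate in some direction.

All these results concern one direction at a time. A gas contains particles of
all directions, and its diffusion is measured by the moments
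\[
M_q(T)=\frac1T\int_0^T\mathbb E\big[d(p,\gamma_t(p,\theta))^q\big]\,dt ,
\]
where $p$ is uniform in a period cell and $\theta$ is uniform on the circle.
The moment $M_2$ is the \emph{mean square displacement}, and diffusion is
\emph{normal} if $M_2(T)$ has order $T$. For polygonal billiards these moments
have mostly been studied numerically \cite{JR,SL}. Our first result says that
none of them has the exponent of a typical trajectory.

\begin{thm}\label{A}
For every $q>0$ there is $\kappa>0$ such that, for every $(a,b)\in(0,1)^2$ and
all large $T$,
\[
M_q(T)\ge T^{2q/3+\kappa}.
\]
\end{thm}

As in \cite{Ba}, a \emph{lattice cover} is an unramified $\Z^d$-cover
$\tilde S\to S$ of a compact translation surface. It is described by a class
$f\in H^1(S,\Z^d)$. We define $M_q(T)$ in the same way, with the straight line
flow on $\tilde S$. We call the cover \emph{drifting} if $f(\gamma)\neq0$ for
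some regular closed geodesic $\gamma$ of $S$. It is enough that, in one single
direction, a set of trajectories of positive measure escapes at linear speed
(Remark~\ref{ballistic}).

\begin{thm}\label{B}
For every stratum and every $q\ge1$ there is $\kappa>0$ with the following
property. For every surface $S$ in the stratum, every drifting lattice cover of
$S$ and all large $T$,
\[
M_q(T)\ge T^{q-1+\kappa}.
\]
In particular $M_2(T)\ge T^{1+\kappa}$.
\end{thm}

By unfolding, Theorem~\ref{B} applies to every periodic polygonal billiard, in
the plane or in a channel, whose sides make rational angles with each other and
which has one regular unbounded trajectory that is periodic modulo translations.
This includes all such tables with infinite horizon. For example, the tables of
\cite{DZ} are superdiffusive in mean square, although their typical trajectories
can be as slow as $T^\varepsilon$.

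Two lower bounds are immediate. Typical directions give
$M_q(T)\ge T^{q\Lambda-o(1)}$, where $\Lambda$ is the Lyapunov exponent of $f$.
The directions within $1/T$ of a drifting orbit give $M_q(T)\ge cT^{q-1}$. We
know of no better bound in the literature. For the Lorentz gas with infinite
horizon, the corridors add only a logarithm to the diffusive scaling \cite{SV},
and the exponent of $M_q$ is predicted to be the maximum of the two analogous
contributions \cite{AHO}. Theorems~\ref{A} and~\ref{B} show that this picture
fails for the wind-tree at every $q>0$. The proofs also produce many fast
directions, with no arithmetic assumption on the table.

\begin{thm}\label{C}
On every wind-tree table, the directions in which all trajectories with infinite
future orbit have diffusion rate $>2/3$ form a set of Hausdorff dimension $1$.
On every drifting lattice cover, and for every $\varepsilon>0$, those in which
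they have diffusion rate $>1-\varepsilon$ form a set of dimension $>1/2$.
\end{thm}

We do not compute the exponents of the moments, nor prove that
$\log M_q(T)/\log T$ converges. The constants $\kappa$ come from compactness.

Here is the strategy. We construct a branching family of segments of
Teichm\"uller geodesics which keep returning to a compact set, and weight each by
its probability and by the growth of $f$ along it. If one generation has total
weight larger than one at the exponent $\beta$, then $M_q$ grows faster than
$T^\beta$. For $\beta=q-1$, the excursions into the cusp of a drifting cylinder
have weights $1/N$, whose sum diverges. This idea is borrowed from the proof by
Dal'bo, Otal and Peign\'e \cite{DOP} that a divergent parabolic subgroup has
smaller critical exponent than the ambient group. The main difficulty is that no
group is available. An excursion may end close to a smaller orbit closure, and
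we must show that a new drifting cylinder exists there. For $\beta=2q/3$ we use a
harmonic function on the Teichm\"uller disc. It is a pointwise form of the
non-varying phenomenon of Chen--M\"oller \cite{CM} and Yu--Zuo \cite{YZ}.

Section~\ref{s:back} collects the results that we use. Section~\ref{s:exc}
contains the proofs of the three theorems. An estimate on elliptic functions is
left to the Appendix.

\section{Background and constructions}\label{s:back}

\subsection*{Translation surfaces and the Hodge norm}
We fix a stratum of translation surfaces of area one, possibly with marked
points, and pass to a finite cover which is a manifold. Flat coordinates are
denoted by $(x,y)$. The length of the shortest saddle connection of $X$ is
$\ell(X)$, and the sets $\{\ell\ge\varepsilon\}$ are compact. Cylinders are
maximal. They persist under small deformations of $X$.

A \emph{closed form} is locally the differential of a Lipschitz function. The
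Hodge norm $\|v\|_X$ of $v\in H^1(X,\R)$ is the least $L^2$ norm of a closed form
in the class $v$, and $\|v\|^2=v\wedge *v$. Classes are carried along $\SL$-orbits
by the Gauss--Manin connection, and $\|v\|_{AX}\le\|A\|\,\|v\|_X$. We identify
homology and cohomology by Poincar\'e duality. The core of a cylinder of modulus
$m$ has norm at most $m^{-1/2}$.

A \emph{pair} is a couple $\xi=(X,v)$ with $v\neq0$, taken up to positive
multiples of $v$. It is \emph{drifting} if $v(\gamma)\ne0$ for the core $\gamma$
of some cylinder of $X$. This condition is open and $\SL$-invariant.

For a closed form $\alpha$ on $X$, let $M_q(\alpha,T)$ be the mean of
$|\int_\sigma\alpha|^q$ over segments $\sigma$ with uniform origin, uniform
direction and uniform length in $[0,T]$. If $\alpha$ represents a component of
$f$, it lifts to the differential of a Lipschitz function on $\tilde S$. Hence
$M_q(T)\ge cM_q(\alpha,T)$. The same holds for a billiard, with $\alpha$ the
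differential of a coordinate of the table.

\subsection*{Steps}
Put
\[
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
We say that the direction $(-s,1)$ has \emph{slope} $s$. It is the direction
which $u_s$ makes vertical. A \emph{step} is a matrix $b=g_tu_s$ whose
\emph{shadow} $I(b)=[s,s+e^{-2t}]$ lies in $[0,1]$. We call $t=t_b$ its time.
Since
\begin{equation}\label{semigroup}
(g_{t'}u_{s'})(g_tu_s)=g_{t+t'}u_{s+e^{-2t}s'},
\end{equation}
a product $b'b$ of steps is a step, and $I(b'b)\subset I(b)$. The directions
with slope in $[0,1]$ on $bX$ are those with slope in $I(b)$ on $X$. Shadows
with disjoint interiors will be called disjoint.

\subsection*{Nondivergence of horocycles}
\begin{theo}[Minsky--Weiss {\cite[Theorem 6.3]{MW}}]
There are $C,\alpha_0,\rho_0>0$, depending only on the stratum, with the
following property. Let $I$ be an interval and $0<\rho\le\rho_0$. If every saddle
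connection of $X$ has length at least $\rho$ on $u_sX$ for some $s\in I$, then
\[
|\{s\in I:\ell(u_sX)<\varepsilon\}|\le C(\varepsilon/\rho)^{\alpha_0}|I|
\qquad\text{for all }\varepsilon>0 .
\]
\end{theo}

One of $g_t$ and $g_tu_{1/2}$ multiplies the length of a given vector by at least
$e^t/5$. As $g_tu_s=u_{e^{2t}s}g_t$, it follows that for $t\ge0$
\begin{equation}\label{MW}
|\{s\in[0,1]:\ell(g_tu_sX)<\varepsilon\}|\le C(\varepsilon/\rho)^{\alpha_0},
\qquad \rho=\min(\rho_0,e^t\ell(X)/5).
\end{equation}

\subsection*{Orbit closures}
\begin{theo}[Eskin--Mirzakhani--Mohammadi {\cite[\S2]{EMM}}]
The orbit closure $\M$ of any surface $X$ is the support of an ergodic
$\SL$-invariant probability measure $\nu_\M$. For every $r>0$ and every
continuous $\psi$ with compact support,
\[
\lim_{T\to\infty}\frac1{rT}\int_0^T\!\!\int_0^r\psi(g_tu_sX)\,ds\,dt
=\int\psi\,d\nu_\M .
\]
Every sequence of orbit closures has a subsequence $\M_n$ such that $\nu_{\M_n}$
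converges to $\nu_\M$, where $\M$ is an orbit closure containing all the $\M_n$.
\end{theo}

In particular, every nonempty open subset of the orbit closure of $X$ contains
$bX$ for some step $b$.

\begin{theo}[Forni--Matheus--Zorich \cite{FMZ}, Eskin--Mirzakhani
{\cite[Appendix A]{EM}}]
For each $\nu_\M$ there is a measurable invariant subbundle of $H^1$, the Forni
bundle, with the following properties. It is stable under $*$, the group $\SL$
preserves the Hodge norm on it, and it contains every measurable invariant
isotropic subbundle.
\end{theo}

\subsection*{Existence of cylinders}
\begin{theo}[Vorobets \cite{Vo}]
For every $\delta>0$ there is $L$ such that each surface in the stratum contains
pairwise disjoint cylinders of circumference at most $L$ and total area at least
$1-\delta$.
\end{theo}

\begin{theo}[Smillie--Weiss \cite{SW}]
The closure of every horocycle orbit contains a surface which is a union of
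closed horizontal cylinders.
\end{theo}

\section{Ballistic excursions}\label{s:exc}

We first reduce lower bounds for the moments to a finite condition on steps. We
then study the classes of cylinders, construct the excursions and prove
Theorem~\ref{B}. The wind-tree and the fast directions come last. The exponent
$q>0$ is fixed throughout.

\subsection*{Preliminary result on displacements}
Let $\sigma(p,s,l)$ be the segment with origin $p$ and holonomy $l\cdot(-s,1)$.

\begin{lem}\label{disp}
For every compact subset $K$ of the stratum there are $c,L>0$ such that, for
every $X\in K$ and every closed form $\alpha$ on $X$ with class $v$,
\[
\int_0^1\!\!\int_0^L\!\!\int_X\Big|\int_{\sigma(p,s,l)}\alpha\Big|^q\,dp\,dl\,ds
\ge c\|v\|_X^q .
\]
\end{lem}

\begin{proof}
Represent a basis of $H_1(X)$ by closed polygons which avoid the singularities
and whose sides have slope $1/3$ or $2/3$. One of them, $\gamma$, satisfies
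$|v(\gamma)|\ge c\|v\|$. Move its vertices independently and uniformly in small
discs. Each side, oriented upwards, becomes a random segment $\sigma(p,s,l)$ whose
parameters have bounded density, with $0<s<1$ and $l$ bounded. The integrals of
$\alpha$ over the sides always add up, with signs, to $v(\gamma)$. So one of them
has $q$-th moment at least $c|v(\gamma)|^q$. The same polygons serve on a
neighborhood of $X$, and $K$ is compact.
\end{proof}

\subsection*{Renewal}
For $\beta\in\R$, the \emph{weight} of a step $b$ at the pair $\xi=(X,v)$ is
\[
w_\beta(b,\xi)=e^{-(2+\beta)t_b}\big(\|v\|_{bX}/\|v\|_X\big)^q .
\]
It satisfies $w_\beta(b'b,\xi)=w_\beta(b',b\xi)\,w_\beta(b,\xi)$. Let $\K$ be a
compact subset of an invariant space of pairs. A \emph{$\beta$-family} for $\xi$
is a finite set of steps of positive time, with disjoint shadows, which carry
$\xi$ into the interior of $\K$ and whose weights have sum larger than $1$.

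\begin{prop}\label{renewal}
Suppose that every pair in $\K$ has a $\beta$-family. Then there is $\beta'>\beta$
with the following property. If some step carries $(X,v)$ into $\K$, and $\alpha$
is a closed form in the class $v$, then $M_q(\alpha,T)\ge cT^{\beta'}$ for some
$c>0$ and all large $T$.
\end{prop}

\begin{proof}
A $\beta$-family for one pair is also a $\beta$-family for nearby pairs. By
compactness, finitely many families suffice for $\K$, and they remain
$\beta'$-families for some $\beta'>\beta$. Let $\tau_0$ bound their times.

Let $\xi=(X,v)$ and let $b_0$ be a step with $b_0\xi\in\K$. We grow a tree of steps
with root $b_0$. The children of $b$ are the products $b'b$, with $b'$ in the
family chosen for $b\xi$. Their total weight exceeds that of $b$. Stop each
branch when its time first exceeds a large number $\tau$. The resulting steps have
disjoint shadows and times in $[\tau,\tau+\tau_0]$. They carry $\xi$ into $\K$, and
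their total weight is at least $w_{\beta'}(b_0,\xi)$. Therefore
\begin{equation}\label{sum}
\sum_be^{-2t_b}\|v\|^q_{bX}\ge ce^{\beta'\tau}.
\end{equation}
If $b=g_tu_s$, a segment with parameters $(s',l)$ on $bX$ has parameters
$(s+e^{-2t}s',e^tl)$ on $X$. So Lemma~\ref{disp}, applied to $bX$, gives
\[
\int_{I(b)}\int_0^{Le^{t_b}}\!\!\int_X\Big|\int_{\sigma(p,s,l)}\alpha\Big|^q
\,dp\,dl\,ds\ge ce^{t_b}e^{-2t_b}\|v\|_{bX}^q .
\]
Choose $\tau$ so that $T=\sqrt2Le^{\tau+\tau_0}$. All these segments have length at
most $T$, and passing from $(s,l)$ to direction and length has bounded Jacobian.
Summing over $b$, dividing by $T$ and using \eqref{sum} gives the result.
\end{proof}

\subsection*{The space spanned by cylinders}
Let $U(X)\subset H^1(X,\R)$ be the span of the cores of all cylinders of $X$, and
let $U(X)^\perp$ be its symplectic orthogonal. Thus $(X,v)$ is drifting exactly
when $v\notin U(X)^\perp$. Since cylinders persist, the invariant set
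\[
\B_d=\{X:\dim U(X)\le d\}
\]
is closed, and $U$ is locally constant on $\B_d\setminus\B_{d-1}$.

\begin{lem}\label{U}
For every $X$, the space $U(X)$ is symplectic, and it is spanned by the cylinders
with slope in $(0,1)$.
\end{lem}

\begin{proof}
Let $d=\dim U(X)$ and let $\M\subset\B_d$ be the orbit closure of $X$. The set
$\M\setminus\B_{d-1}$ is nonempty, open in $\M$ and invariant, so it has full
measure. On it, $U\cap U^\perp$ is an invariant isotropic subbundle, which lies
almost everywhere in the Forni bundle. Let $w$ belong to a typical fiber of it.
Then $*w$ has constant norm along the $\SL$-orbit. The norm of the core $\gamma$ of
a cylinder can be made arbitrarily small along this orbit, so
$\gamma\wedge *w=0$. Hence $*w\in U^\perp$ and $\|w\|^2=w\wedge*w=0$. So $U$ is
symplectic at almost every point. This property is open in
$\M\setminus\B_{d-1}$ and invariant, and the orbit of $X$ is dense, so it holds
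at $X$.

Next take $d$ cylinders of $X$ with independent cores, and $A\in\SL$ which brings
all their slopes into $(0,1)$. Every surface near $AX$ also has $d$ independent
cylinders with slopes in $(0,1)$. Some step $b$ takes $X$ into this neighborhood.
Seen on $X$, the cylinders found on $bX$ have slopes in the interior of $I(b)$,
and they span $U(X)$ for dimension reasons.
\end{proof}

If $\phi$ is a bounded function which is invariant under the horizontal flow, then
$\phi\,dy$ is a closed form. Such classes are used in \cite{CSW} to define tremors.
The next lemma will provide new drifting cylinders after an excursion, even when
the horizontal flow has minimal components that are not uniquely ergodic.

\begin{lem}\label{tremor}
If $\phi$ is bounded and invariant under the horizontal flow of $X$, then
$[\phi\,dy]\in U(X)$.
\end{lem}

\begin{proof}
Let $w\in U(X)^\perp$ be represented by a smooth closed form $F\,dx+G\,dy$ which
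vanishes near the singularities. We must show that
$w\wedge[\phi\,dy]=\int_XF\phi$ is zero.

Fix $\delta>0$ and apply Vorobets' theorem to $g_{-t}X$. The number of disjoint
cylinders is bounded, so we may discard the very small ones. We obtain on $X$
disjoint cylinders of total area at least $1-2\delta$. Each has area at least $a$
and holonomy $(h,k)$ with $|h|\le Le^t$ and $|k|\le Le^{-t}$, where $a$ and $L$ do
not depend on $t$. It suffices to prove that $\int_ZF\phi\to0$ as $t\to\infty$,
uniformly over these cylinders $Z$.

Since $w$ vanishes on the core, the means of $F$ and $G$ over any closed leaf of
$Z$ satisfy $h\bar F+k\bar G=0$. If $k=0$, then $\bar F=0$ and $\phi$ is constant
on closed leaves, so $\int_ZF\phi=0$.

Suppose $k\ne0$. The circumference is at least $\ell(X)$, so $k/h\to0$ and
$\bar F\to0$. On $Z$ we have $\phi=\psi(y)$ with $y\in\R/k\Z$, and $y$ is uniformly
distributed on each closed leaf. The vertical width of $Z$ is at least
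$a/|h|\ge a|k|/L^2$. Let $\epsilon$ be at most $|k|$ and at most half of this width.
The vertical flow $V_\epsilon$ maps a union of closed leaves, filling at least half
of $Z$, into $Z$. So the mean of $|\psi(y+\epsilon)-\psi(y)|$ is at most
$(2/a)\|\phi\circ V_\epsilon-\phi\|_{L^1(X)}$, which tends to zero. Every
translation of $\R/k\Z$ is composed of at most $2L^2/a+1$ such shifts. Hence the
$L^1$ distance on $Z$ from $\phi$ to its mean $\bar\psi$ tends to zero, and
\[
\int_ZF\phi=\bar\psi\int_ZF+o(1)=o(1).
\]
We get $|\int_XF\phi|\le2\delta\|F\phi\|_\infty$ for every $\delta$. So
$[\phi\,dy]\in U(X)^{\perp\perp}=U(X)$.
\end{proof}

\begin{rem}\label{ballistic}
Let $v=[F\,dx+G\,dy]$ and let $\phi$ be the Birkhoff average of $F$ along the
horizontal flow, that is, the horizontal drift of $v$. Then
$v\wedge[\phi\,dy]=\int\phi^2$. By Lemma~\ref{tremor}, if $\phi$ is nonzero on a
set of positive measure, then $(X,v)$ is drifting.
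\end{rem}

\begin{lem}\label{K}
There is a compact set $\K$ of drifting pairs such that every pair $(X,v)$ with
$v\in U(X)$ is carried by some step into the interior of $\K$.
\end{lem}

\begin{proof}
Fix $d$. Exhaust $\B_d\setminus\B_{d-1}$ by increasing compact sets $K^n$ whose
interiors in $\B_d$ also exhaust it. We claim that, for some $n$, the interior of
$K^n$ meets the orbit closure of every point of $\B_d\setminus\B_{d-1}$.

Otherwise there are orbit closures $\M_n\subset\B_d$, not contained in $\B_{d-1}$,
which miss the interior of $K^n$. Along a subsequence $\nu_{\M_n}\to\nu_\M$, with
$\M_n\subset\M\subset\B_d$. Then $\M\not\subset\B_{d-1}$, so the interior of some
$K^{n_0}$ has positive measure for $\nu_\M$. It then has positive measure for
$\nu_{\M_n}$ when $n$ is large, a contradiction.

Call $K_d$ the set given by the claim. As $U$ is continuous on $K_d$, the set
\[
\K_0=\bigcup_d\{(X,v):X\in K_d,\ v\in U(X)\}
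\]
is compact. Its pairs are drifting because $U(X)$ is symplectic. Every pair with
$v\in U(X)$ is carried into $\K_0$ by a step. Take for $\K$ a compact neighborhood
of $\K_0$ in the open set of drifting pairs.
\end{proof}

\subsection*{Excursions into a drifting cusp}
We first check that a horocycle orbit rarely comes close to having a new
horizontal cylinder. For a surface $Y$ we write $Y_N=u_{-N}Y$.

\begin{lem}\label{count}
Fix $Y$ and $a,L,\varepsilon>0$. Let $B$ be the set of $N$ such that $Y_N$ has a
non-horizontal cylinder of area at least $a$ and circumference at most $L$, whose
vertical holonomy is at most $\varepsilon$ in absolute value. Then
\[
\limsup_{R\to\infty}\frac{|B\cap[R,2R]|}{R}\le C(a,L)\,\varepsilon .
\]
\end{lem}

\begin{proof}
A cylinder with holonomy $(h,k)$ on $Y$, where $0<k\le\varepsilon$, has holonomy
$(h-Nk,k)$ on $Y_N$. It contributes to $B$ only if $|N-h/k|\le L/k$. Fix $M\ge2L$.
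If it contributes to $B\cap[R,2R]$ and $k\le M/R$, then $|h|\le L+2M$. There are
finitely many such cylinders, so for large $R$ we may assume $k>M/R$. Then $h/k$
lies in a fixed interval of length $2R$.

If two distinct cylinders of area at least $a$ overlap, a closed leaf of one
crosses the other, and so $|hk'-h'k|\ge a$. Also
$|hk'-h'k|=kk'|h/k-h'/k'|$. Hence the cylinders with $k\in(\delta,2\delta]$ and
with $h/k$ in a given open interval of length $a/(4\delta^2)$ are disjoint, and
there are at most $1/a$ of them. So $O_a(1+R\delta^2)$ cylinders with
$k\in(\delta,2\delta]$ contribute, each by at most $2L/\delta$. Summing over dyadic
$\delta$ between $M/(2R)$ and $\varepsilon$ gives $O_{a,L}(R/M+R\varepsilon)$.
Finally let $M\to\infty$.
\end{proof}

\begin{prop}\label{excursion}
Let $\xi=(X,v)$ be drifting. There are $c>0$, an unbounded discrete set
$\mathcal N\subset[1,\infty)$ with $\sum_{N\in\mathcal N}1/N=\infty$, and steps
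$b_N$ of time $\log N$, for $N\in\mathcal N$, such that:
\begin{enumerate}
\item the shadows of the $b_N$ are disjoint;
\item $\|v\|_{b_NX}\ge cN$;
\item the pairs $b_N\xi$ stay in a compact set, and each of their accumulation
points $(Y',\eta')$ satisfies $\eta'\in U(Y')$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{U}, some cylinder with slope $s_0\in(0,1)$ has a core on which $v$
does not vanish. It is horizontal on
$Y=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)u_{s_0}X$. For large
$N$ put $b_N=g_{\log N}u_{s_0+1/N}$. Multiplying matrices gives
\begin{equation}\label{bN}
b_NX=\begin{pmatrix}1&0\\1/N&1\end{pmatrix}Y_N .
\end{equation}
The shadows of these steps are disjoint if the values of $N$ are $2$-separated.
By \eqref{bN} it suffices to work on $Y_N$.

\smallskip
$1)$ \emph{The direction of growth.} Represent $v$ on $Y$ by a smooth closed form
$\alpha=F\,dx+G\,dy$ vanishing near the singularities. Let $\phi$ be the Birkhoff
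average of $F$ along the horizontal flow, and put $\eta=[\phi\,dy]$. Let $C_i$ be
the horizontal cylinders of $Y$, with cores $\gamma_i$, circumferences $|\gamma_i|$
and heights $m_i$. On $C_i$ the function $\phi$ equals the constant
$\phi_i=v(\gamma_i)/|\gamma_i|$, and not all $\phi_i$ vanish.

A function in $L^2$ which is orthogonal to $\partial_x\psi$, for all smooth $\psi$
supported away from the singularities, is invariant under the horizontal flow.
So for any $\epsilon>0$ we can choose such a $\psi$ with
$\|F-\phi-\partial_x\psi\|_{L^2}\le\epsilon$. The flat coordinates of $Y_N$ are
$x'=x-Ny$ and $y$, and
\[
\alpha-d\psi-N\phi\,dy=(F-\partial_x\psi)\,dx'
+\big(N(F-\phi-\partial_x\psi)+G-\partial_y\psi\big)\,dy .
\]
This form has norm at most $\epsilon N+O_\epsilon(1)$ on $Y_N$. Hence
\begin{equation}\label{direction}
\|v/N-\eta\|_{Y_N}\longrightarrow0 .
\end{equation}

$2)$ \emph{Returns to a compact set.} For large $R$, every saddle connection of
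$Y$ has length at least $\min(\ell(Y),1/2)$ on some $Y_N$ with $N\in[R,2R]$. This
is clear if it is horizontal, or if its vertical holonomy is at least $1/R$ in
absolute value. In the remaining case its horizontal holonomy is large, by
discreteness. So Minsky--Weiss gives $\varepsilon_*>0$ such that
$\ell(Y_N)\ge\varepsilon_*$ on a subset of $[R,2R]$ of measure at least $3R/4$, for
all large $R$.

Suppose that $Y_{N_n}$ converges to $Y'$. Identify these surfaces with $Y'$ by
piecewise affine maps whose derivatives tend to the identity. Along a
subsequence, the bounded closed forms $\phi\,dy$ converge weakly to a bounded
closed form $\phi'\,dy$ on $Y'$. Thus $\eta$ converges to $\eta'=[\phi'\,dy]$, and
$\eta'\in U(Y')$ by Lemma~\ref{tremor}. The $C_i$ converge to horizontal cylinders
of $Y'$, on which $\phi'=\phi_i$.

\smallskip
$3)$ \emph{The class $\eta$ does not collapse.} We claim that there is $c>0$ such
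that, for all large $R$,
\begin{equation}\label{good}
\big|\{N\in[R,2R]:\ell(Y_N)\ge\varepsilon_*,\ \|\eta\|_{Y_N}\ge c\}\big|\ge R/4 .
\end{equation}
For each integer $j\ge1$, apply Lemma~\ref{count} with $a=1/j$ and $L=j$. Choose
$\varepsilon$ so that the resulting set $B_j$ satisfies
$|B_j\cap[R,2R]|\le2^{-j-2}R$ for large $R$. If the claim fails, then for each $n$
there is $N_n\notin B_1\cup\dots\cup B_n$ with $\ell(Y_{N_n})\ge\varepsilon_*$ and
$\|\eta\|_{Y_{N_n}}<1/n$. Pass to a limit as in $2)$. Then $\eta'=0$.

A horizontal cylinder of $Y'$ is a limit of cylinders of $Y_{N_n}$. These are
eventually horizontal, because $N_n\notin B_j$ for $n\ge j$. So the $C_i$ are the
only horizontal cylinders of $Y'$, and the rest of $Y'$ consists of minimal
components. Since $\eta'=0$, we have $\phi'\,dy=dH$ for a Lipschitz function $H$.
This function is constant along horizontal leaves, hence constant on each minimal
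component. So $\phi'$ vanishes outside the $C_i$, and $\eta'=0$ becomes the
relation
\[
\sum_i\phi_im_i\gamma_i=0
\]
in homology. The same relation holds on $Y_{N_n}$ for large $n$, and therefore on
$Y$. Evaluating $v$ on it gives $\sum_i\phi_i^2m_i|\gamma_i|=0$. This contradiction
proves \eqref{good}.

\smallskip
$4)$ By \eqref{good} we can choose a $2$-separated set $\mathcal N$ of large
numbers, with $\sum1/N=\infty$, on which $\ell(Y_N)\ge\varepsilon_*$ and
$\|\eta\|_{Y_N}\ge c$. Now \eqref{direction} gives (2). It also shows that the
accumulation points of $b_N\xi$ are of the form $(Y',\eta')$ as in $2)$, which
gives (3).
\end{proof}

\subsection*{End of the proof of Theorem~\ref{B}}
Let $\K$ be given by Lemma~\ref{K}. We show that every drifting pair $\xi$ has a
$(q-1)$-family.

Take the steps $b_N$ of Proposition~\ref{excursion}. The accumulation points of
$b_N\xi$ form a compact set, and each of them is carried into the interior of $\K$
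by some step. So there is a finite set of steps such that, for all large
$N\in\mathcal N$, one of them, $b'_N$, carries $b_N\xi$ into the interior of $\K$.
The steps $b'_Nb_N$ have disjoint shadows, and
\[
w_{q-1}(b'_Nb_N,\xi)\ge cN^{-(q+1)}N^q=c/N .
\]
The sum of these weights diverges, so finitely many of the steps form a
$(q-1)$-family.

All pairs in $\K$ are drifting. Hence Proposition~\ref{renewal} gives $\beta'>q-1$,
depending only on $q$ and the stratum, and its conclusion holds for every drifting
pair. Apply it to $(S,f_j)$, where $f_j$ is a component of $f$ with
$f_j(\gamma)\neq0$. Any $\kappa\in(0,\beta'-q+1)$ then works. \qed

\subsection*{The wind-tree model}
We use the reduction to a torus from \cite{DZ}. The table is symmetric about the
lines $y\in\frac12\Z$. Folding along them does not change the horizontal motion,
and gives a billiard in a strip. Modulo horizontal translations this strip is an
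annulus with two corners of angle $\pi/2$ and two of angle $3\pi/2$. Its double is
a half-translation torus in the stratum $\mathcal Q=\mathcal Q(1,1,-1,-1)$. The
differential of the horizontal coordinate of the table is a closed form on this
torus, with nonzero class.

We now work with the space of pairs $(E,v)$ with $E\in\mathcal Q$ and
$v\in H^1(E,\R)$. The previous results apply through the orientation double cover
$\hat E$, with the preimages of the poles marked.

\begin{lem}\label{alldrift}
All these pairs are drifting.
\end{lem}

\begin{proof}
The symplectic space $U(\hat E)$ is invariant under the deck involution. So its
intersection with the plane $H^1(E,\R)$ is symplectic, hence zero or the whole
plane. It suffices to find on $E$ one cylinder whose core is not contractible.

The surfaces without such a cylinder form a closed invariant set. If it is
nonempty, then by Smillie--Weiss it contains a horizontally periodic surface. By
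Gauss--Bonnet, a contractible core bounds a disc containing both poles and no
zero. So there is only one horizontal cylinder. Parametrize its two boundary
circles by $x\in\R/l\Z$. One circle is folded by $x\sim x_0-x$. The other is glued
to a graph with two trivalent vertices, by identifying opposite sides of a
hexagon. One of these identifications can be written $x\sim l/2+r-x$ for $0<x<r$.
After a shear we may assume $x_0=l/2+r$. The vertical leaves starting from $(0,r)$
are then closed, and they cross the graph exactly once. They are not
contractible, a contradiction.
\end{proof}

Uniformize $E$ as $\C/\Lambda$ with $\Lambda$ of covolume one, and write its
quadratic differential of area one as $\Phi(u)\,du^2$. Then $\Phi$ is an elliptic
function of degree two with simple zeros $u_1,u_2$. Put
\[
J(E)=|\Phi'(u_1)|=|\Phi'(u_2)| .
\]
This is a positive continuous function on $\mathcal Q$. The following bound is
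proved in the Appendix.

\begin{lem}\label{J}
We have $J(E)\le C\ell(E)^{-3}$ for all $E\in\mathcal Q$.
\end{lem}

Given a pair $(E,v)$ and $z=s+ie^{-2t}$, put $E_z=g_tu_sE$ and
\[
h(z)=\log\|v\|_{E_z}+\tfrac13\log J(E_z)-\tfrac23t .
\]

\begin{lem}\label{harmonic}
The function $h$ is harmonic on the upper half-plane, and
\[
\sup_{t\ge0}\int_0^1h^+(s+ie^{-2t})\,ds=\infty .
\]
\end{lem}

\begin{proof}
A flat coordinate on $E_z$ is $e^t(x+zy)$. The quadratic differential
$d(x+zy)^2$ has area $\Im z$, and its periods are holomorphic in $z$. So we can
write it as $\Phi_z(u)\,du^2$ on $\C/(\Z+\tau\Z)$, where $\tau$ and the derivative
$A$ of $\Phi_z$ at one of its zeros are holomorphic in $z$, and $A\neq0$. If $v_1$
and $v_2$ are the values of $v$ on the two generators, then
\[
J(E_z)=\frac{|A|\,(\Im\tau)^{3/2}}{\Im z},\qquad
\|v\|_{E_z}=\frac{|v_2-\tau v_1|}{(\Im\tau)^{1/2}} .
\]
Since $\frac13\log\Im z=-\frac23t$, we get
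$h=\log|v_2-\tau v_1|+\frac13\log|A|$, which is harmonic.

Suppose the supremum is finite. By Lemma~\ref{J} we have $h\le C(1+t)$ on the
vertical sides of the unit square. In the rectangles $(0,1)\times(\epsilon,1)$,
harmonic measure from a fixed point has uniformly bounded density. So the
integrals of $h^+$ against these measures are bounded, and $h^+$ has a harmonic
majorant on the square. By Fatou's theorem, $h$ has a finite nontangential limit
at almost every $s\in(0,1)$.

For a pair $\xi=(E',v)$ and a step $b$, put
\[
\Delta(b,\xi)=\log\frac{\|v\|_{bE'}}{\|v\|_{E'}}
+\frac13\log\frac{J(bE')}{J(E')}-\frac23t_b .
\]
By Lemma~\ref{alldrift} and Proposition~\ref{excursion},
$\Delta(b_N,\xi)\ge\frac13\log N-O(1)$. So every pair has a step with $\Delta>1$.
Over a compact subset $K$ of $\mathcal Q$, finitely many such steps suffice.

By \eqref{MW} we can choose $K$ so that, for a set of $s$ of positive measure,
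$E_{z_n}\in K$ for infinitely many of the points $z_n=s+ie^{-2n}$. For such $n$,
\eqref{semigroup} gives a point $z'_n$ at bounded hyperbolic distance from $z_n$
with $h(z'_n)-h(z_n)>1$. Then $h$ has no finite nontangential limit at $s$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\beta=2q/3$ and $D=2+\beta+q$. By \eqref{MW} there is $\varepsilon_0>0$ such
that every $E'\in\mathcal Q$ is carried into $\{\ell>\varepsilon_0\}$ by a step of
time at most $\log(1/\ell(E'))+C$. At any pair over $E'$, this step has weight at
least $c\,\ell(E')^D$. Let $\K$ be the set of all pairs over
$\{\ell\ge\varepsilon_0\}$.

Fix $\xi=(E,v)$ with $\|v\|_E=1$, and set
\[
W(z)=e^{-2t/3}\,\|v\|_{E_z}\,\ell(E_z)^{D/q}.
\]
Lemma~\ref{J} gives $h\le\log W+C\log^+(1/\ell(E_z))+C$. By \eqref{MW}, the
integral of $\log^+(1/\ell(E_z))$ over $s\in[0,1]$ is bounded uniformly in $t$. So
by Lemma~\ref{harmonic} the integral of $\log^+W$ is unbounded, and hence
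\[
\sup_{t\ge0}\int_0^1W(s+ie^{-2t})^q\,ds=\infty .
\]
The function $W$ changes by a bounded factor when $z$ moves a bounded hyperbolic
distance. We may therefore restrict to those $t>0$ for which $e^{2t}$ is an
integer. Cut $[0,1]$ into $e^{2t}$ shadows of steps of time $t$, and follow each of
these steps by a return step as above. The resulting steps have disjoint shadows,
carry $\xi$ into the interior of $\K$, and have total weight at least
$c\int_0^1W^q\,ds$. For a suitable $t$ they form a $\beta$-family.

Thus every pair has a $\beta$-family. Proposition~\ref{renewal} gives
$\beta'>2q/3$, depending only on $q$. Its conclusion, applied to the differential
of the horizontal coordinate of the table, proves the theorem.
\end{proof}

\subsection*{Fast directions}
\begin{proof}[Proof of Theorem~\ref{C}]
In both settings, consider the infinite tree built in the proof of
Proposition~\ref{renewal} for the relevant pair $\xi=(X,v)$. Give the root mass
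one, and divide the mass of each vertex among its children in proportion to their
weights. This defines a probability measure $\mu$ on the set of slopes. Since the
children of a vertex outweigh it,
\begin{equation}\label{mass}
\mu(I(b))\le C\,|I(b)|\,e^{-\beta't_b}\|v\|_{bX}^q\le C\,|I(b)|^{1-(q-\beta')/2}.
\end{equation}
The times increase by bounded amounts along the tree. By the mass distribution
principle, every set of full $\mu$-measure has dimension at least
$1-(q-\beta')/2$.

Let $b_n$ be the vertex of generation $n$ whose shadow contains $s$. The ratio
$|I(b_n)|/\mu(I(b_n))$ is a nonnegative supermartingale under $\mu$, so it is
almost surely bounded. By \eqref{mass}, for $\mu$-almost every $s$,
\[
\|v\|_{b_nX}\ge c(s)\,e^{\beta't_{b_n}/q}.
\]
Moreover $g_tu_sX$ stays in a fixed compact set for $t\ge0$.

We finish with the usual argument on return cycles \cite{Zo,Ba}. The surfaces
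whose forward orbit stays in this compact set form a compact set. They have no
vertical saddle connection, so their vertical flow is minimal. On each of them,
the first return cycles to a horizontal interval span the homology. Every vertical
segment of some length $L$ runs through each of the corresponding rectangles, and
by compactness $L$ can be taken uniform.

Apply this to $g_tu_sX$ with $t=t_{b_n}$. Every trajectory of slope $s$ on $X$
contains, within time $Ce^t$, a segment which closes up by an arc of length
$O(e^{-t})$ to a cycle $\gamma$ with $|v(\gamma)|\ge ce^{\beta't/q}$. Its diffusion
rate is therefore at least $\beta'/q$.

For the wind-tree, $\beta'>2q/3$. The rate exceeds $2/3$ on a set of dimension at
least $1-q/6$, and we let $q\to0$. For a drifting cover, $\beta'>q-1$. The rate
exceeds $1-1/q$ on a set of dimension larger than $1/2$, and we take $q$ large.
\end{proof}

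\appendix
\section{Proof of Lemma~\ref{J}}

We have $\int_E|\Phi|=1$. A closed curve which is neither contractible nor
peripheral in the complement of the singularities has flat length at least
$\ell=\ell(E)$. Let $r$ be the length of a shortest nonzero vector of $\Lambda$, so
that $r\le2$. The closed Euclidean geodesics parallel to it have mean flat length
at most $r$, by the Cauchy--Schwarz inequality. Hence $\ell\le r$.

Let $w_1$ be the pole of $\Phi$ nearest to $u_1$, and let $\rho$ be its Euclidean
distance to $u_1$. Cauchy's estimate on a disc centered at $u_1$ gives
\[
J(E)\le C\min(\rho,r)^{-3}.
\]
It remains to show that $\ell\le C\rho$ when $\rho\le r/100$.

By Abel's relation, $u_2$ is also at distance $\rho$ from the other pole $w_2$. Let
$G$ be the Green function of the flat torus $\C/\Lambda$, with $G(u)-\log|u|$
bounded near $0$. Its expression by the theta function gives, uniformly in
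$\Lambda$,
\[
|\nabla G(u)|\le C/\min(\operatorname{dist}(u,\Lambda),r).
\]
For some constant $k$ we have
\[
\log|\Phi(u)|=k+\sum_{j=1}^2\big(G(u-u_j)-G(u-w_j)\big).
\]
So $\log|\Phi|-k$ is uniformly bounded outside the two discs of radius $2\rho$
centered at the poles. These discs cover less than half of the torus. Since
$\int|\Phi|=1$, we get $e^k\le C$, and therefore $|\Phi|\le C$ outside the discs.

One of the two circles with center $w_1$ and radius $3\rho$ or $8\rho$ avoids the
interiors of these discs. It is embedded, and its flat length is at most $C\rho$.
It surrounds both $u_1$ and $w_1$, so it is neither contractible nor peripheral in
the complement of the singularities. Hence $\ell\le C\rho$. \qed

\end{document}
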